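\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\geo}{\partial_\infty}
\newcommand{\cangle}{\widetilde\angle}
\newcommand{\tangle}{\angle_T}
\newcommand{\MLS}{\operatorname{MLS}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\slope}{\operatorname{slope}}

\begin{document}
\title{Boundary actions of admissible groups without templates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Croke and Kleiner: two geometric
actions of an admissible group on Hadamard spaces have conjugate boundary
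actions exactly when their geometric data are proportional at each vertex.
The proof takes place in the given spaces and uses no templates. It also
shows that in this case an equivariant quasi-isometry carries geodesic rays
to within $O(t^{2/3})$ of geodesic rays, and that the existence of a
continuous equivariant map between the boundaries is already enough.
\end{abstract}

\section{Introduction}

When a hyperbolic group acts geometrically on two Hadamard spaces, the Morse
lemma matches the geodesics of one space with those of the other, and the
two boundary actions are conjugate. Flats destroy this picture. Already for
$F_2\times\Z$, an equivariant quasi-isometry need not extend to the
boundary \cite{BR}. Gromov \cite[p.~136]{Gr} asked whether the boundary
actions are nevertheless conjugate. They need not be, and the boundaries
need not even be homeomorphic \cite{CK00}.

Croke and Kleiner \cite{CK} determined exactly when conjugacy holds for the
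\emph{admissible groups}, a class modelled on the fundamental groups of
$3$-dimensional graph manifolds. Such a group $G$ acts on a tree $T$. If $G$
also acts geometrically on a Hadamard space $X$, then each vertex group
$G_v$ preserves a convex product $\bar Y_v\times\R\subset X$ with $\bar Y_v$
Gromov hyperbolic. The translation lengths $\MLS_v$ on the first factor and
the signed translations $\tau_v$ on the second are the \emph{geometric data}
of the action. Section \ref{structure} has the definitions. We reprove the
main theorem of \cite{CK}, their Theorem 1.3, in the following form. Primes
refer to the second action.

\begin{theorem}\label{main}
Let an admissible group $G$ act geometrically on Hadamard spaces $X$ and
$X'$, and let $f:X\to X'$ be a $G$-equivariant quasi-isometry. The following
conditions are equivalent.
\begin{enumerate}
\item For each vertex $v$ there are $\lambda_v,\mu_v>0$ with
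$\MLS'_v=\lambda_v\MLS_v$ and $\tau'_v=\mu_v\tau_v$.
\item $f$ extends to a map $X\cup\geo X\to X'\cup\geo X'$ which is
continuous at every point of $\geo X$.
\item There is a $G$-equivariant homeomorphism $\geo X\to\geo X'$.
\item There is a function $\theta$ with $\lim_{t\to\infty}\theta(t)=0$ such
that for each unit speed ray $\gamma$ in $X$, some ray $\gamma'$ in $X'$
satisfies
\[ d'\big(f\gamma(t),\gamma'([0,\infty))\big)\le(1+t)\theta(t)
\qquad\text{for all }t\ge0. \]
\item There is a continuous $G$-equivariant map $\Phi:\geo X\to\geo X'$.
\end{enumerate}
When they hold, $\Phi$ is unique; it is the homeomorphism in 3 and the
extension in 2. One may take $\theta(t)=C(1+t)^{-1/3}$. If all the
$\lambda_v$ and $\mu_v$ are equal, then $\Phi$ is an isometry for the Tits
metrics.
\end{theorem}

Condition 5 and the rate are additions to the statement in \cite{CK}. We
have written condition 4 as in the abstract and Theorem 1.1 of that paper.
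Their Theorem 1.3 displays the distance from $f\gamma(t)$ to $\gamma'(t)$.
We obtain that form as well, for a monotone parametrization of $\gamma'$
(Corollary \ref{rays}). Section \ref{example} shows that constant speed
cannot be required.

The original proof models parts of $X$ by piecewise Euclidean complexes,
called templates, and compares geodesics in the two settings. To recover the
data from the boundary, it classifies self-similar templates and realizes
them by specially chosen rays in $T$. We know of no other proof; later work
on these groups, such as \cite{GM,NQ}, builds on the results of \cite{CK}.
Here is an outline of ours.

Each edge of $T$ gives a flat plane in $X$, called a wall. Suppose the data
are proportional. If a segment of length $R$ crosses $k$ walls, its image
lies within $O(k+\sqrt{kR})$ of a geodesic. The only delicate case is that
of two different scale factors, and it comes down to the first order
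conditions for one convex function. On the other hand, if $N$ consecutive
walls come within $r$ of a point, then every geodesic crossing them passes
within $O(r)$ of that point. This holds because a segment subtends a
comparison angle of at most $\pi$. Taking $r=R^{2/3}$ balances the two
estimates and gives condition 4.

For the converse, the second estimate shows that the limit of a sequence of
orbit points can be read off from the orbits of two boundary points. So any
continuous equivariant map of boundaries extends $f$. The data are then
recovered inside a single product $\bar Y_v\times\R$, by comparing slopes.
This takes the place of all of \cite[\S7]{CK}.

Several ingredients are due to Croke and Kleiner, and are reproved here so
that no result of \cite{CK} is assumed. They are the structure theory of
Section \ref{structure}, Lemmas \ref{mls}, \ref{vertex} and \ref{scales},
the statement of Proposition \ref{cluster}, and the plan of treating the
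crowded and sparse parts of a geodesic separately, with an excess estimate
and a dyadic summation \cite[\S5]{CK}. What we add is the angle proof of
Proposition \ref{cluster}, the variational argument in Proposition
\ref{few}, and the route through Proposition \ref{extension}. The last of
these adapts the familiar boundary dynamics of rank one geodesics
\cite[III.3]{Ba}, \cite{PS}, which \cite{CK} invokes for uniqueness only.
Slopes as an obstruction to continuous extension go back to \cite{BR}. The
criterion for products of surfaces with a circle is stated in the
introduction of \cite{CK}, and Grensing \cite{Gre} recovers data from a
continuous extension in a higher rank setting.

\medskip\noindent{\bf An open question.}
The error in condition 4 cannot always be made bounded \cite[\S8]{CK}. We
do not know whether the exponent $2/3$ is optimal.

\tableofcontents

\section{Preliminaries}

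\subsection{Hadamard spaces}

A Hadamard space is a complete $CAT(0)$ space, here always locally compact.
We write $[x,y]$ for a segment or ray, $\cangle$ for comparison angles,
$\tangle$ for the Tits angle, and $N_r$ for closed $r$-neighborhoods. The
following facts are in \cite[I.2.16, II.2, II.3.1, II.8, II.9.8,
II.9.16]{BH}.

\begin{enumerate}
\item[(H1)] The metric is convex, and so is the distance to a closed convex
set $A$. The nearest point projection $\pi_A$ is $1$-Lipschitz, and
$d(q,a)^2\ge d(q,\pi_Aq)^2+d(\pi_Aq,a)^2$ for $a\in A$.
\item[(H2)] The angle $\cangle_p(x,y)$ does not increase when $x$ and $y$
slide towards $p$. If $z\in[x,y]$ and $p\notin[x,y]$, then
$\cangle_p(x,z)+\cangle_p(z,y)\le\cangle_p(x,y)$.
\item[(H3)] If $x_n\to\xi$ and $y_n\to\eta$ with $\xi,\eta\in\geo X$, then
$\tangle(\xi,\eta)\le\liminf\cangle_p(x_n,y_n)$. If $x_n\in[p,\xi]$ and
$y_n\in[p,\eta]$, these angles converge to $\tangle(\xi,\eta)$.
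\item[(H4)] Let $x_n\in X$ and $y_n\in X\cup\geo X$. If $d(p,x_n)\to\infty$
and $d(x_n,[p,y_n])=o(d(p,x_n))$, then $x_n\to\xi$ if and only if
$y_n\to\xi$.
\end{enumerate}

By (H1), moving the endpoints of a segment a bounded distance moves the
whole segment a bounded distance. We make such moves freely.

\begin{lemma}\label{excess}
If $d(x,q)+d(q,y)\le d(x,y)+E$, then $4\,d(q,[x,y])^2\le E(2d(x,y)+E)$.
\end{lemma}

\begin{proof}
Let $z$ be the projection of $q$ to $[x,y]$ and $\rho=d(q,z)$. By (H1),
$d(x,q)+d(q,y)$ is at least
$\sqrt{d(x,z)^2+\rho^2}+\sqrt{d(z,y)^2+\rho^2}\ge\sqrt{d(x,y)^2+4\rho^2}$.
\end{proof}

\subsection{Geometric actions}

An action is \emph{geometric} if it is isometric, proper and cocompact. Let
$G$ act geometrically on $X$. We use the following from \cite[II.6.8,
II.6.10, II.7.1]{BH}. An element $g$ has positive translation length
$\ell(g)=\inf_xd(x,gx)$ exactly when it has infinite order. In that case the
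set $\Min(g)$ where the infimum is attained is closed and convex. It splits
as $\bar Y\times\R$, and its fibers $\{y\}\times\R$ are the axes of $g$. An
element commuting with $g$ acts on it by an isometry of $\bar Y$ and a
translation of $\R$. A subgroup isomorphic to $\Z^2$ preserves a flat plane
and acts on it as a lattice of translations.

The fixed set of $g$ in $\geo X$ is $\geo\Min(g)$. Indeed, along a ray to a
fixed point the displacement of $g$ is convex and bounded, hence
nonincreasing; the other inclusion is clear.

If $G$ also acts geometrically on $X'$, an equivariant quasi-isometry
$X\to X'$ exists. To get one, fix $p'\in X'$, send each point $x$ of a
bounded set of orbit representatives to the circumcenter of the finite set
$G_xp'$, and extend equivariantly.

\subsection{Gromov hyperbolic spaces}

Let a nonelementary hyperbolic group $H$ act geometrically on a Hadamard
space $Y$. Then $Y$ is Gromov hyperbolic, $\geo Y$ is infinite, every
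$H$-orbit in $\geo Y$ is dense, and stabilizers of boundary points are
virtually cyclic \cite[Chapitre 8]{GH}. We take $\delta$ large enough for
both the slim triangle condition and the four point condition.

For the next lemma see also Furman \cite{Fu}. The inequality that opens the
proof is Theorem 1.1 of \cite{OR}.

\begin{lemma}\label{mls}
Let $H$ act geometrically on Hadamard spaces $Y$ and $Y'$, with
$\ell'=\lambda\ell$ for some $\lambda>0$. Fix $p\in Y$, $p'\in Y'$, and put
$|g|=d(p,gp)$, $|g|'=d'(p',gp')$. Then $|g|'-\lambda|g|$ is bounded on $H$.
\end{lemma}

\begin{proof}
First, $\ell(g)\ge\kappa:=|g^2|-|g|-2\delta$. For the four point condition
at $p$, $g^{n-1}p$, $g^np$, $g^{n+1}p$ gives
$\max(|g^{n-1}|,|g^{n+1}|)\ge|g^n|+\kappa$. If $\kappa>0$, induction yields
$|g^{n+1}|\ge|g^n|+\kappa$ for $n\ge1$, and so
$\ell(g)\ge\lim|g^n|/n\ge\kappa$.

By symmetry it suffices to rule out $\lambda|g_n|-|g_n|'\to+\infty$. Pass to
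a subsequence with $g_np\to\xi$ and $g_n^{-1}p\to\eta$. Replacing $g_n$ by
$g_ns$ for a fixed $s\in H$ keeps $\xi$, turns $\eta$ into $s^{-1}\eta$, and
changes $|g_n|$ and $|g_n|'$ boundedly. So we may assume $\xi\ne\eta$. The
Gromov products of $g_np$ and $g_n^{-1}p$ at $p$ are then bounded, that is,
$|g_n^2|\ge2|g_n|-O(1)$. Hence
$|g_n|'\ge\ell'(g_n)=\lambda\ell(g_n)\ge\lambda|g_n|-O(1)$, a contradiction.
\end{proof}

\begin{lemma}\label{bridge}
Let $c_1,c_2$ be unit speed lines in a $\delta$-hyperbolic Hadamard space,
with $l=d(c_1(0),c_2(0))=d(c_1,c_2)$. Suppose $c_1\cap N_{2\delta}(c_2)$ and
$c_2\cap N_{2\delta}(c_1)$ have diameter at most $B$. Then for all
$a,b\in\R$,
\[ 0\le|a|+l+|b|-d(c_1(a),c_2(b))\le4(6\delta+B+1). \]
\end{lemma}

\begin{proof}
Put $t=4\delta+B+1$. We claim that $[c_1(a),c_2(b)]$ passes within
$t+2\delta$ of $c_1(0)$. We may assume $a>t$. The point $q=c_1(t)$ is within
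$2\delta$ of another side of the quadrilateral
$c_1(0),c_1(a),c_2(b),c_2(0)$. If that side is $[c_1(0),c_2(0)]$, then
$t\le4\delta$, because this side projects to $c_1(0)$ in $c_1$. If it lies
in $c_2$, then $l\le2\delta$, so $q$ and $c_1(0)$ both lie in
$N_{2\delta}(c_2)$ and $t\le B$. Both are impossible, which proves the
claim. Thus
\[ d(c_1(a),c_2(b))\ge|a|+d(c_1(0),c_2(b))-2(t+2\delta). \]
Exchanging the lines gives $d(c_1(0),c_2(b))\ge l+|b|-2(t+2\delta)$.
\end{proof}

\section{Admissible groups and the spaces on which they act}\label{structure}

\subsection{Admissible groups}

We state \cite[Definition 3.1]{CK} in terms of the Bass--Serre tree.

\begin{definition}
A group $G$ is \emph{admissible} if it acts without inversions on a tree
$T$, having at least one edge, so that the following hold.
\begin{enumerate}
\item[(A1)] The quotient $T/G$ is finite.
\item[(A2)] Each vertex group $G_v$ has infinite cyclic center
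$\langle\zeta_v\rangle$, the quotient $H_v=G_v/\langle\zeta_v\rangle$ is
nonelementary hyperbolic, and each edge group $G_e$ is isomorphic to $\Z^2$.
\item[(A3)] Distinct edges at a vertex have incommensurable stabilizers.
\item[(A4)] If $e=[v,w]$, then $G_e\cap\langle\zeta_v\rangle$ and
$G_e\cap\langle\zeta_w\rangle$ generate a subgroup of finite index in $G_e$.
\end{enumerate}
\end{definition}

Fix such an action, and choose the $\zeta_v$ so that
$\zeta_{gv}=g\zeta_vg^{-1}$. By (A2) every vertex has infinite valence. If
$e=[v,w]$, then $e$ and $\zeta_ve$ have the same stabilizer, so
$\zeta_v\in G_e$ by (A3). By (A4), $\zeta_v$ and $\zeta_w$ are linearly
independent in $G_e$.

The map $v\mapsto\zeta_v$ is injective. We have just seen this for adjacent
vertices. If $\zeta_v=\zeta_w$ and $d_T(v,w)\ge2$, then $\zeta_v$ fixes the
first two edges of $[v,w]$. So does $\zeta_u$, where $u$ is their common
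vertex. Their stabilizers then share a subgroup of rank two, contrary to
(A3).

\subsection{Vertex spaces, walls and geometric data}

Let $G$ act geometrically on $X$. From now on, constants and the symbol
$O(\cdot)$ depend only on the actions under discussion and on $f$, unless we
say otherwise.

The \emph{vertex space} of $v$ is $Y_v=\Min(\zeta_v)=\bar Y_v\times\R$,
oriented so that $\zeta_v$ translates upwards. We call the $\R$-coordinate
the \emph{height}. For $g\in G_v$, let $\MLS_v(g)$ be the translation length
of $g$ on $\bar Y_v$, and let $\tau_v(g)$ be the amount by which it changes
height. These functions are the \emph{geometric data}.

For each edge $e$ choose, equivariantly, a flat plane $F_e$ on which $G_e$
acts as a lattice of translations. This is the \emph{wall} of $e$. If $v$ is
an endpoint of $e$, then $F_e$ is a union of axes of $\zeta_v$. So
$F_e=c_{v,e}\times\R\subset Y_v$ for a line $c_{v,e}\subset\bar Y_v$.

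\begin{lemma}\label{finite}
The families $\{Y_v\}$ and $\{F_e\}$ are locally finite, and $H_v$ acts
geometrically on $\bar Y_v$.
\end{lemma}

\begin{proof}
Let $K$ be a compact set with $GK=X$. If $Y_v$ meets $K$, then $\zeta_v$
moves a point of $K$ a bounded distance. By properness and the injectivity
of $v\mapsto\zeta_v$, this happens for only finitely many $v$. Hence the
elements $g$ for which $gK$ meets a given $Y_v$ lie in finitely many cosets
$G_vg$, and $G_v$ acts cocompactly on $Y_v$. Since $\zeta_v$ acts trivially
on $\bar Y_v$ and cocompactly on $\R$, the action of $H_v$ on $\bar Y_v$ is
geometric. Finally, $G_e$ acts cocompactly on $F_e$, so by properness the
elements $g$ for which $gF_e$ meets $K$ lie in finitely many cosets $gG_e$.
As $K$ may be taken arbitrarily large, both families are locally finite.
\end{proof}

In particular the $\bar Y_v$ are $\delta$-hyperbolic for a single $\delta$.
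By cocompactness, each point of $X$ is within $O(1)$ of a vertex space, and
each point of $Y_v$ is within $O(1)$ of the walls of two distinct edges at
$v$. This gives the following normalization.
\begin{enumerate}
\item[$(*)$] Points $x\in Y_u$ and $y\in Y_w$ can be moved by $O(1)$ into
$F_{e_0}$ and $F_{e_k}$, where $e_0,\dots,e_k$ is a geodesic edge path in
$T$ and $1\le k\le d_T(u,w)+1$.
\end{enumerate}

\begin{lemma}\label{cross}
There is a constant $D$ with the following property. Let $x\in Y_u$,
$y\in Y_w$, and let $e_1,\dots,e_k$ be the edges of $[u,w]$ in order. Then
there are points $z_1,\dots,z_k$, in this order on $[x,y]$ and not
necessarily distinct, with $d(z_i,F_{e_i})\le D$.
\end{lemma}

We call the $z_i$ \emph{crossing points}.

\begin{proof}
Choose $r$ so that the sets $N_r(Y_v)$ cover $X$. For $q\in X$ let $T_q$ be
the subtree spanned by the vertices $v$ with $d(q,Y_v)\le r+1$. By local
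finiteness and cocompactness there is a $D$ with $d(q,F_e)\le D$ for all $q$
and all edges $e$ of $T_q$. Subdivide $[x,y]$ by points $q_0=x,\dots,q_m=y$,
$m\ge1$, at successive distances at most $1$. Pick $u_j$ with
$d(q_j,Y_{u_j})\le r$, taking $u_0=u$ and $u_m=w$. The segments
$[u_j,u_{j+1}]\subset T_{q_j}$ form a path from $u$ to $w$, and its first
passages through $e_1,\dots,e_k$ occur in this order. If the first passage
through $e_i$ is in $[u_j,u_{j+1}]$, put $z_i=q_j$.
\end{proof}

\begin{lemma}\label{coords}
Let $e_1,e_2$ be distinct edges at $v$. The lines $c_i=c_{v,e_i}$ can be
parametrized by arclength, with any prescribed orientations, so that
\[ d(c_1(a),c_2(b))=|a|+d(c_1,c_2)+|b|+O(1). \]
\end{lemma}

\begin{proof}
The image of $G_{e_i}$ in $H_v$ is infinite and fixes the endpoints of
$c_i$. If the lines shared an endpoint, both images would lie in one
virtually cyclic group. Then $G_{e_1}$ and $G_{e_2}$, which contain
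$\zeta_v$, would be commensurable. So the lines share no endpoint. Hence a
closest pair of points exists, and the sets in Lemma \ref{bridge} are
bounded. They are empty unless $d(F_{e_1},F_{e_2})\le2\delta$, and by Lemma
\ref{finite} this holds for only finitely many $G$-orbits of pairs. So Lemma
\ref{bridge} applies with a uniform $B$.
\end{proof}

\section{Geodesics which cross a cluster of walls}

\begin{lemma}\label{three}
There is a constant $C_1$ such that, for any geodesic edge path
$e_1,e_2,e_3$ and any $r\ge1$, the set
$N_r(F_{e_1})\cap N_r(F_{e_2})\cap N_r(F_{e_3})$ has diameter at most
$C_1r$.
\end{lemma}

\begin{proof}
Let $v=e_1\cap e_2$ and $w=e_2\cap e_3$. By Lemma \ref{coords} there is an
axis $L_v\subset F_{e_2}$ of $\zeta_v$ with
$d(q,L_v)\le d(q,F_{e_1})+O(1)$ for all $q\in F_{e_2}$. Likewise there is an
axis $L_w\subset F_{e_2}$ of $\zeta_w$ with
$d(q,L_w)\le d(q,F_{e_3})+O(1)$. The two lines cross at a point $o$, at a
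nonzero angle which depends only on the orbit of $e_2$. A point of the
triple intersection is within $r$ of some $q\in F_{e_2}$. This $q$ is within
$2r+O(1)$ of both lines, hence within $O(r)$ of $o$.
\end{proof}

\begin{proposition}\label{cluster}
There is an integer $N$ with the following property. Let $x\in Y_u$,
$y\in Y_w$ and $r\ge1$. If $p\in X$ is within $r$ of the walls of $N$
consecutive edges of $[u,w]$, then $d(p,[x,y])=O(r)$.
\end{proposition}

\begin{proof}
Take an integer $m\ge2\pi C_1$ and put $N=2m+1$. Let $F_1,\dots,F_N$ be the
walls, and $z_1,\dots,z_N$ their crossing points on $[x,y]$. Assume
$\rho=d(p,[x,y])>0$, and let $q_i\in[p,z_i]$ be at distance $\rho$ from $p$.
By convexity $d(q_i,F_i)\le r+D$. By (H2),
\[ \sum_{i=1}^{2m}d(q_i,q_{i+1})\le\rho\sum_{i=1}^{2m}\cangle_p(z_i,z_{i+1})
\le\pi\rho. \]
So for some even $i$, both $q_{i-1}$ and $q_{i+1}$ are within $\pi\rho/m$ of
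$q_i$. Then $p$ and $q_i$ both lie within $r+D+\pi\rho/m$ of $F_{i-1}$,
$F_i$ and $F_{i+1}$. Lemma \ref{three} gives
$\rho\le C_1(r+D)+\rho/2$.
\end{proof}

We fix one $N$ which works for both $X$ and $X'$.

\section{Geometric data and the images of geodesics}

In this section we assume condition 1 of Theorem \ref{main}. The factors
$\lambda_v,\mu_v$ depend only on the orbit of $v$. Note that $f(F_e)$ is at
Hausdorff distance $O(1)$ from $F'_e$, since both sets are at finite
Hausdorff distance from an orbit of $G_e$ and $T/G$ is finite.

\subsection{The scale factors}

\begin{lemma}\label{vertex}
Let $x,y\in Y_v$ have projections to $\bar Y_v$ at distance $h$, and heights
differing by $t$. Then
$d'(fx,fy)=\sqrt{\lambda_v^2h^2+\mu_v^2t^2}+O(1)$.
\end{lemma}

\begin{proof}
By equivariance we may fix $v$. Choose $p\in Y_v$ and $p'\in Y'_v$. By
cocompactness we may assume $x=p$ and $y=gp$ with $g\in G_v$. Then
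$d'(fx,fy)=d'(p',gp')+O(1)$. The heights of $p'$ and $gp'$ differ by
$\tau'_v(g)=\mu_v\tau_v(g)$. By Lemma \ref{mls}, their projections to
$\bar Y'_v$ are at distance $\lambda_vh+O(1)$.
\end{proof}

\begin{lemma}\label{scales}
One of the following holds.
\begin{enumerate}
\item[(a)] All the $\lambda_v$ and $\mu_v$ equal one number $s$.
\item[(b)] For every edge $e=[v,w]$ we have $\lambda_v=\mu_w$ and
$\mu_v=\lambda_w$, and the fibers of $Y_v$ and $Y_w$ in $F_e$ are
orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=[v,w]$. The translation actions on $F_e$ and $F'_e$ give Euclidean
norms $\|\cdot\|$ and $\|\cdot\|'$ on $G_e\otimes\R$. For $g\in G_e$, the
component of $g$ along $\zeta_v$ in the first norm is $\tau_v(g)$, and the
orthogonal component has length $\MLS_v(g)$. The same holds with primes. So
$\|g\|'=\|A_vg\|$, where $A_v$ multiplies $\zeta_v$ by $\mu_v$ and
$\zeta_v^\perp$ by $\lambda_v$. Likewise $\|g\|'=\|A_wg\|$. Both operators
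are positive and self-adjoint, so $A_v=A_w$. If this operator is scalar, the
four factors agree. If not, the independent eigenvectors $\zeta_v$ and
$\zeta_w$ are orthogonal and $\lambda_v=\mu_w\ne\mu_v=\lambda_w$. Since $T$
is connected, the same alternative occurs at every edge.
\end{proof}

\subsection{Segments which cross few walls}

\begin{proposition}\label{few}
Let $e_0,\dots,e_k$ be a geodesic edge path with $k\ge1$. Let
$x\in F_{e_0}$, $y\in F_{e_k}$ and $R=d(x,y)$. Then $f([x,y])$ lies within
$O(k+\sqrt{kR})$ of $[fx,fy]$. In case (a) of Lemma \ref{scales}, moreover,
$d'(fx,fy)=sR+O(k)$.
\end{proposition}

\begin{proof}
Put $v_i=e_{i-1}\cap e_i$ for $1\le i\le k$. A \emph{chain} is a sequence
$x_0=x,x_1,\dots,x_k=y$ with $x_i\in F_{e_i}$. Thus $x_{i-1}$ and $x_i$ lie
in $Y_{v_i}$. A chain has two lengths,
\[ L=\sum_{i=1}^kd(x_{i-1},x_i),\qquad L'=\sum_{i=1}^kd'(fx_{i-1},fx_i). \]
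The triangle inequality and Lemma \ref{cross}, applied in $X$ and in $X'$,
give
\begin{equation}\label{infima}
\inf L=R+O(k),\qquad\inf L'=d'(fx,fy)+O(k).
\end{equation}

\medskip\noindent
\emph{Step 1: Some chain minimizes both $L$ and $L'$ to within $O(k)$.}
In case (a), Lemma \ref{vertex} gives $L'=sL+O(k)$ for every chain. This
proves both Step 1 and the last assertion of the proposition.

In case (b) we introduce coordinates. Lemma \ref{coords} parametrizes the
two lines in $\bar Y_{v_i}$ belonging to $e_{i-1}$ and $e_i$. Let $a_{i-1}$
and $b_i$ be the parameters of the projections of $x_{i-1}$ and $x_i$. For
$0<i<k$, orthogonality makes $(a_i,b_i)$ Cartesian coordinates on $F_{e_i}$.
We orient the lines so that, up to additive constants, $a_i$ is the height
of $x_i$ in $Y_{v_i}$ and $b_i$ is its height in $Y_{v_{i+1}}$. The numbers
$a_0$ and $b_k$ are fixed by $x$ and $y$, and we put $b_0=a_k=0$. Define
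\[ h_i=|a_{i-1}|+l_i+|b_i|,\qquad t_i=a_i-b_{i-1}+\epsilon_i. \]
Here $l_i$ is $1$ plus the distance between the two lines in $\bar Y_{v_i}$,
and $\epsilon_i$ is the constant which makes $t_i$ the change of height from
$x_{i-1}$ to $x_i$ in $Y_{v_i}$. Consider the function
\[ \Lambda=\sum_{i=1}^k\sqrt{\lambda_i^2h_i^2+\mu_i^2t_i^2} \]
of the variables $(a_i,b_i)_{0<i<k}$, for positive weights satisfying
$\mu_i=\lambda_{i+1}$ and $\lambda_i=\mu_{i+1}$. By Lemmas \ref{coords} and
\ref{vertex}, $\Lambda=L+O(k)$ when all weights are $1$, and
$\Lambda=L'+O(k)$ for the weights $\lambda_{v_i},\mu_{v_i}$. The function
$\Lambda$ is convex and proper, so it has a minimum. It suffices to show
that its minimum points do not depend on the weights.

Let $\alpha_i\in(-\frac\pi2,\frac\pi2)$ be the argument of the vector
$(\lambda_ih_i,\mu_it_i)$; recall that $h_i\ge1$. The one-sided derivative
of $\Lambda$ in a given direction is
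\[ \sum_i\big(\lambda_i\cos\alpha_i\;\dot h_i+\mu_i\sin\alpha_i\;\dot t_i\big). \]
This is a sum of terms, each involving only one coordinate of the direction.
So a point is a minimum if and only if it is a minimum in each variable
separately. The variable $a_i$ occurs only in $t_i$ and $h_{i+1}$, and $b_i$
only in $h_i$ and $t_{i+1}$. After cancelling $\mu_i=\lambda_{i+1}$ and
$\lambda_i=\mu_{i+1}$ respectively, the conditions for a minimum are
\[ -\sin\alpha_i\in\cos\alpha_{i+1}\cdot\partial|a_i|,\qquad
\sin\alpha_{i+1}\in\cos\alpha_i\cdot\partial|b_i|\qquad(0<i<k), \]
where $\partial|a|=\{\operatorname{sign}a\}$ for $a\ne0$ and
$\partial|0|=[-1,1]$. Each of the inequalities
$|\sin\alpha_i|\le\cos\alpha_{i+1}$ and $|\sin\alpha_{i+1}|\le\cos\alpha_i$
is equivalent to $|\tan\alpha_i\tan\alpha_{i+1}|\le1$, and the cases of
equality correspond. Since $\mu_i\mu_{i+1}=\lambda_i\lambda_{i+1}$, this
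product of tangents is $t_it_{i+1}/(h_ih_{i+1})$. The conditions therefore
read
\[ a_it_i\le0\le b_it_{i+1},\qquad
|t_it_{i+1}|\le h_ih_{i+1}\ \text{ with equality unless }a_i=b_i=0. \]
The weights have disappeared, and Step 1 is proved.

\medskip\noindent
\emph{Step 2: The estimate.} Let $q$ lie on the broken geodesic through the
chain of Step 1, say $q\in[x_{i-1},x_i]$. By (\ref{infima}),
\[ d(x,q)+d(q,y)\le R+O(k). \]
A geodesic in $\bar Y_{v_i}\times\R$ has constant speed in each factor, so
Lemma \ref{vertex} gives
$d'(fx_{i-1},fq)+d'(fq,fx_i)=d'(fx_{i-1},fx_i)+O(1)$. Hence also
\[ d'(fx,fq)+d'(fq,fy)\le d'(fx,fy)+O(k). \]
By Lemma \ref{excess}, both $d(q,[x,y])$ and $d'(fq,[fx,fy])$ are
$O(k+\sqrt{kR})$. The broken geodesic is connected and contains $x$ and $y$,
so every $z\in[x,y]$ is the projection of such a point $q$. Then
$d'(fz,fq)=O(k+\sqrt{kR})$, and the proposition follows.
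\end{proof}

\subsection{Arbitrary segments and rays}

\begin{theorem}\label{track}
For all $x,y\in X$ and $z\in[x,y]$,
\[ d'(fz,[fx,fy])=O\big((1+d(x,z))^{2/3}\big). \]
\end{theorem}

\begin{proof}
\emph{Step 1: The estimate holds with $R=d(x,y)$ in place of $d(x,z)$.}
By $(*)$ we may assume $x\in F_{e_0}$ and $y\in F_{e_k}$ for a geodesic edge
path $e_0,\dots,e_k$ with $k\ge1$. We may also assume $R\ge1$. Put
$r=R^{2/3}$, $z_0=x$ and $z_k=y$, and let $z_1,\dots,z_{k-1}$ be crossing
points for $e_1,\dots,e_{k-1}$. Call an index $i$ \emph{crowded} if
$i\in\{0,k\}$, or if $i+N\le k$ and $d(z_i,z_{i+N})\le r$. In the latter
case $fz_i$ is within $O(r)$ of $F'_{e_i},\dots,F'_{e_{i+N}}$. So by
Proposition \ref{cluster} in $X'$, $d'(fz_i,[fx,fy])=O(r)$ for every crowded
$i$.

Choose successive crowded indices $i<j$ with $z\in[z_i,z_j]$. By convexity,
$[fz_i,fz_j]$ lies within $O(r)$ of $[fx,fy]$. Among the points
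$z_{i+1},z_{i+1+N},z_{i+1+2N},\dots$ with index at most $j$, successive ones
are more than $r$ apart. So $j-i=O(1+R/r)=O(R^{1/3})$. Move $z_i$ and $z_j$
into their walls and apply Proposition \ref{few}. It shows that $fz$ is
within $O(R^{2/3})$ of $[fz_i,fz_j]$.

\medskip\noindent
\emph{Step 2: Dyadic summation.} We may assume that $t=d(x,z)$ exceeds a
large constant. Choose $y_0=z,y_1,\dots,y_m=y$ on $[x,y]$ with
$d(x,y_j)=2^jt$ for $j<m$ and $d(x,y_m)\le2^mt$. Put $\sigma_j=[fx,fy_j]$.
Let $q_0=fz$, and let $q_{j+1}$ be the projection of $q_j$ to
$\sigma_{j+1}$. These projections fix $fx$, so
$d'(fx,q_j)\le d'(fx,fz)=O(t)$.

For $j<m$ the length of $\sigma_j$ is comparable to $2^jt$. Along $\sigma_j$
the distance to $\sigma_{j+1}$ is convex. It vanishes at $fx$, and by Step 1
it is $O((2^jt)^{2/3})$ at $fy_j$. Therefore
\[ d'(q_j,q_{j+1})=O\big(2^{-j}(2^jt)^{2/3}\big)=O(2^{-j/3}t^{2/3}). \]
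Summing over $j$ gives $d'(fz,q_m)=O(t^{2/3})$, and $q_m\in[fx,fy]$.
\end{proof}

\begin{corollary}\label{rays}
For each unit speed ray $\gamma$ in $X$ there are a unit speed ray $\gamma'$
starting at $f\gamma(0)$ and a nondecreasing function $\sigma$ with
$d'(f\gamma(t),\gamma'(\sigma(t)))=O((1+t)^{2/3})$. In particular, condition
1 implies condition 4, with $\theta(t)=C(1+t)^{-1/3}$.
\end{corollary}

\begin{proof}
Let $\gamma'$ be a subsequential limit of the segments
$[f\gamma(0),f\gamma(n)]$. By Theorem \ref{track}, $f\gamma(t)$ is within
$O((1+t)^{2/3})$ of $\gamma'$, hence of the point $\gamma'(\rho(t))$, where
$\rho(t)=d'(f\gamma(0),f\gamma(t))$. The same theorem gives
$\rho(t')\le\rho(t)+O((1+t)^{2/3})$ for $t'\le t$. So we may take
$\sigma(t)=\sup_{t'\le t}\rho(t')$.
\end{proof}

\section{From the boundary action to the geometric data}

We no longer assume condition 1. Observe that a $G$-equivariant map
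$\Phi:\geo X\to\geo X'$ satisfies
\begin{equation}\label{fixed}
\Phi(\geo Y_v)\subset\geo Y'_v,
\end{equation}
because these are the fixed sets of $\zeta_v$.

\subsection{Boundary maps}

\begin{lemma}\label{fourfive}
Condition 4 implies condition 5.
\end{lemma}

\begin{proof}
Fix $p\in X$ and put $\epsilon(t)=(1+t)\theta(t)$. For $\xi\in\geo X$ let
$\gamma_\xi$ be the ray from $p$ to $\xi$. Let $\gamma'$ be a unit speed ray
given by condition 4, and let $\Phi(\xi)$ be its endpoint. Choose $s(t)\ge0$
with $d'(f\gamma_\xi(t),\gamma'(s(t)))\le\epsilon(t)$. Uniformly in $\xi$,
the quantity $|s(t)-s(0)|$ grows at least linearly, while $s$ varies by
$o(t)$ on $[t,t+1]$. So $s(t)-s(0)$ has constant sign for $t\ge t_0$, with
$t_0$ independent of $\xi$. The sign is positive because $s\ge0$. Hence
\[ d'\big(f\gamma_\xi(t),[fp,\Phi(\xi)]\big)\le\epsilon(t)+\epsilon(0)
\qquad(t\ge t_0). \]
By (H4), $f\gamma_\xi(t)\to\Phi(\xi)$. Since $g\gamma_\xi$ and
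$\gamma_{g\xi}$ are asymptotic, $\Phi$ is equivariant. Now suppose
$\xi_n\to\xi$ and $\Phi(\xi_n)\to\eta$. Passing to the limit for each fixed
$t\ge t_0$, we find that $f\gamma_\xi(t)$ is within $\epsilon(t)+O(1)$ of
$[fp,\eta]$. So $\eta=\Phi(\xi)$ by (H4). As $\geo X'$ is compact, $\Phi$ is
continuous.
\end{proof}

\begin{proposition}\label{extension}
Let $\Phi:\geo X\to\geo X'$ be continuous and $G$-equivariant. If
$x_n\in X$ and $x_n\to\xi\in\geo X$, then $fx_n\to\Phi(\xi)$. In particular
$\Phi$ is unique, and condition 5 implies condition 2.
\end{proposition}

\begin{proof}
Fix a segment $[w_-,w_+]\subset T$ with $2N$ edges and midpoint $v$. Fix
$p\in Y_v$, $p'\in Y'_v$ and $\eta_\pm\in\geo Y_{w_\pm}$. By (\ref{fixed}),
$\Phi(\eta_\pm)\in\geo Y'_{w_\pm}$.

Let $g\in G$. For at least one choice of sign, $[g^{-1}v,w_\pm]$ contains
$[v,w_\pm]$. Choose such a sign and put $\eta_g=\eta_\pm$. The $N$ walls of
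$[v,w_\pm]$ are within $O(1)$ of $p$. By Proposition \ref{cluster}, every
segment from $g^{-1}p$ to a point of $Y_{w_\pm}$ passes within $O(1)$ of
$p$. In the limit, so does the ray $[g^{-1}p,\eta_g]$. The sign was chosen
in $T$, so the same argument applies in $X'$. Translating by $g$, we get
\[ d(gp,[p,g\eta_g])=O(1),\qquad d'(gp',[p',g\Phi(\eta_g)])=O(1). \]

Choose $g_n$ with $d(x_n,g_np)=O(1)$, so that $d'(fx_n,g_np')=O(1)$. The
first estimate and (H4) give $g_n\eta_{g_n}\to\xi$. Hence
$g_n\Phi(\eta_{g_n})=\Phi(g_n\eta_{g_n})\to\Phi(\xi)$. The second estimate
and (H4) now give $g_np'\to\Phi(\xi)$, and so $fx_n\to\Phi(\xi)$.
\end{proof}

\subsection{Slopes}

\begin{proposition}\label{slopes}
Condition 2 implies condition 1.
\end{proposition}

\begin{proof}
The extension of $f$ restricts to a continuous equivariant map
$\Phi:\geo X\to\geo X'$. Fix $v$, and write $\ell=\MLS_v$, $\tau=\tau_v$ and
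$\zeta=\zeta_v$. The \emph{slope} of a ray in $\bar Y_v\times\R$ is its
signed speed in $\R$ divided by its speed in $\bar Y_v$. This defines a
continuous $G_v$-invariant function $\geo Y_v\to[-\infty,\infty]$. The level
set of a finite slope is equivariantly homeomorphic to $\geo\bar Y_v$, in
which orbits are dense. By (\ref{fixed}), $\slope'\circ\,\Phi$ is defined on
$\geo Y_v$. It is continuous and invariant, hence constant on each of these
level sets. So there is a continuous $\varphi:\R\to[-\infty,\infty]$ with
$\slope'\circ\,\Phi=\varphi\circ\slope$ at points of finite slope.

Let $g\in G_v$ have infinite order in $H_v$; equivalently $\ell(g)>0$, or
$\ell'(g)>0$. For $p\in X$, the points $g^np$ converge to a point of
$\geo Y_v$ with slope $\tau(g)/\ell(g)$. Their images $g^nfp$ converge to a
point of $\geo Y'_v$ with slope $\tau'(g)/\ell'(g)$. Apply this to the
elements $g^i\zeta^j$ with $i>0$. We obtain
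\[ \varphi\left(\frac{\tau(g)+q\tau(\zeta)}{\ell(g)}\right)
=\frac{\tau'(g)+q\tau'(\zeta)}{\ell'(g)} \]
for all rational $q$, and by continuity for all real $q$. With
$\mu=\tau'(\zeta)/\tau(\zeta)>0$ this says that
\[ \varphi(m)=\mu\,\frac{\ell(g)}{\ell'(g)}\,m
+\frac{\tau'(g)-\mu\tau(g)}{\ell'(g)}\qquad(m\in\R). \]
The left side does not depend on $g$. So $\ell'(g)/\ell(g)$ is a constant
$\lambda>0$. The constant term changes sign when $g$ is replaced by
$g^{-1}$, so it vanishes and $\tau'(g)=\mu\tau(g)$.

Finally, if $g$ has finite order in $H_v$, then $\ell(g)=\ell'(g)=0$. Also
$\tau'(g)=\mu\tau(g)$, since a positive power of $g$ lies in
$\langle\zeta\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the Tits metric]
Corollary \ref{rays}, Lemma \ref{fourfive} and Propositions \ref{extension}
and \ref{slopes} give
$1\Rightarrow4\Rightarrow5\Rightarrow2\Rightarrow1$, together with the rate
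and the uniqueness of $\Phi$. Clearly $3\Rightarrow5$. Condition 1 is
symmetric in $X$ and $X'$, so it yields continuous equivariant boundary maps
in both directions. By uniqueness, applied to each space and itself, their
compositions are the identity maps. Thus $1\Rightarrow3$.
\end{proof}

\section{The Tits metric}

The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
If all the $\lambda_v$ and $\mu_v$ equal $s$, then $\Phi$ preserves Tits
angles.
\end{proposition}

\begin{proof}
By symmetry it suffices to show that
$\tangle(\Phi\xi,\Phi\eta)\le\alpha:=\tangle(\xi,\eta)$, and we may assume
$0<\alpha<\pi$. Fix a vertex $v$ and $p\in Y_v$. Let $x_t\in[p,\xi]$ and
$y_t\in[p,\eta]$ be at distance $t$ from $p$. Choose vertices $u_t,w_t$ so
that $x_t$ and $y_t$ are within $O(1)$ of $Y_{u_t}$ and $Y_{w_t}$.

We claim that $d_T(v,u_t)=o(t)$. Suppose instead that
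$d_T(v,u_t)\ge\epsilon t$ along a sequence $t\to\infty$, and consider the
crossing points on $[p,x_t]$. By local finiteness and cocompactness, a
subsegment of length $L$ contains $O(L+1)$ of them, counted with
multiplicity. So there is an $\epsilon'>0$ such that, for large $t$ in the
sequence, at least $\epsilon t/2$ of them are at distance between
$\epsilon't$ and $(1-\epsilon')t$ from $p$. Divide these into blocks of $2N$
consecutive points. Some block has diameter bounded independently of $t$.
Let $q_t$ be a point of that block.

Since $T$ is a tree, $N$ consecutive edges of the block lie on $[v,w_t]$ or
on $[u_t,w_t]$. By Proposition \ref{cluster}, $q_t$ is at bounded distance
from $[p,y_t]$ or from $[x_t,y_t]$. So one of the inequalities
\[ d(p,y_t)\le d(p,q_t)+d(q_t,y_t),\qquad
d(x_t,y_t)\le d(x_t,q_t)+d(q_t,y_t) \]
is an equality up to bounded error. Divide by $t$ and pass to a subsequence.
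By (H3), the distances between $p,q_t,x_t,y_t$ converge to those between the
points $0,\kappa a,a,b$ of the Euclidean plane, where $0<\kappa<1$ and $a,b$
are unit vectors at angle $\alpha$. For these points both inequalities are
strict. This contradiction proves the claim.

Likewise $d_T(v,w_t)=o(t)$, and hence $d_T(u_t,w_t)=o(t)$. By $(*)$ and the
last assertion of Proposition \ref{few}, $f$ multiplies the three distances
between $p$, $x_t$ and $y_t$ by $s$, up to $o(t)$. Therefore
$\cangle_{fp}(fx_t,fy_t)\to\alpha$. Since $fx_t\to\Phi\xi$ and
$fy_t\to\Phi\eta$, (H3) gives $\tangle(\Phi\xi,\Phi\eta)\le\alpha$.
\end{proof}

\section{An example}\label{example}

We show that the parametrization in Corollary \ref{rays} cannot in general
be linear. Take the group of \cite{CK00},
\[ G=\langle a,b,c,d\mid[a,b],[b,c],[c,d]\rangle. \]
It is admissible, being the amalgam of
$\langle a,c\rangle\times\langle b\rangle$ and
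$\langle b,d\rangle\times\langle c\rangle$ over $\langle b,c\rangle$. Let
$X$ be the universal cover of the presentation complex, built from unit
squares. Let $X'$ be the same complex built from rectangles, with the edges
labelled $a$ and $c$ of length $2$ and the others of length $1$. Let $f$ be
the natural map. Condition 1 holds, with $(\lambda,\mu)=(2,1)$ at the first
vertex and $(1,2)$ at the second.

The edge path $\gamma_n$ labelled $a^nddd\cdots$ is a geodesic ray in both
spaces. The path $f\gamma_n$ has speed $2$ until time $n$ and speed $1$
afterwards. Suppose a constant speed ray $\gamma'$ satisfies
$d'(f\gamma_n(t),\gamma'(t))\le(1+t)\theta(t)$ for all $t$, where
$\theta(t)\to0$. Letting $t\to\infty$ shows that $\gamma'$ has speed $1$.
Comparing the times $0$ and $n$ then gives
$2n\le\theta(0)+n+(1+n)\theta(n)$. No single $\theta$ satisfies this for all
$n$.

\end{document}
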